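# Critical interspecies attraction for the splitting of two-component solitary waves by a narrow potential barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the collision of a two-component bright soliton with a weak δ-functional barrier of strength $\varepsilon$, using coupled Gross–Pitaevskii equations with cross-attraction $g$. Existing formulas for the velocity window in which one component passes and the other rebounds treat each component's passage separately. We include the binding between them and obtain asymptotically exact results. For $g=O(\varepsilon)$ we prove that the components move as two coupled particles, and that their separation has error $O(\varepsilon)$ and lasts an exponentially long time. For nearly equal populations $f$ and $1-f$, the critical coupling is $g=15\varepsilon/4$. Below it, the window has relative width $(1-2f)^{1/\lambda+o(1)}$, where $\lambda=\sqrt{1-4g/(15\varepsilon)}$. For a light, self-bound component, the lower edge of the window is $v=\sqrt{gf/6}$. When that component is instead bound by its partner, splitting survives up to $g\sim\sqrt\varepsilon$, and the transmitted fraction is an explicit function of $v/g$.

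## I. INTRODUCTION

Narrow barriers serve as beam splitters for bright matter-wave solitons, and hence as elements of soliton interferometers [1,2]. A single-component soliton divides at such a barrier when it is fast [3], whereas a slow one moves as a classical particle [4]. A composite soliton in a binary condensate offers another mechanism, because its two components may leave in opposite directions while each keeps its shape.

This mechanism was proposed by Grimshaw, Gardiner, and Malomed [5]. By comparing the kinetic energy of each component with its peak potential energy, they predicted splitting at $g=0$ for

$$\sqrt{\varepsilon f/2}<v<\sqrt{\varepsilon(1-f)g'/2},\tag{1}$$

where $g'$ is the ratio of the two self-attractions. They expected Eq. (1) to persist for $g\ll1$, derived a similar window for strongly asymmetric solitons, and explored finite $g$ numerically. Later studies used simulations and variational equations for double and $\mathcal{PT}$-symmetric potentials [6,7]. To our knowledge, none of these works proves splitting at $g>0$ or determines analytically the coupling at which it stops.

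We address both questions for a weak barrier, building on several known ideas. Particle models of vector solitons are well established [8,9]. Rigorous Newtonian limits for one component have been obtained from orbital stability [4,10], and momentum estimates with a moving cutoff were used in Ref. [11]. A quantum particle in a suddenly moving δ-well was treated in Refs. [12,13]. The new results are the critical coupling, the splitting windows, and the derivation of these and of the transmitted fraction from the coupled field equations.

Section II defines the system and Section III states the results. Section IV compares them with Ref. [5], and Section V concludes. The proofs are in Appendices A–C.

## II. THE SYSTEM

In the units of Ref. [5],

$$i\partial_t\psi_j=\left[-\tfrac12\partial_x^2+\varepsilon\delta(x)-g_jn_j-gn_{3-j}\right]\psi_j,\qquad n_j=|\psi_j|^2,\tag{2}$$

with $g_1=1$, $g_2=g'>0$, and norms $m_1=f$, $m_2=1-f$. The Cauchy problem is globally well posed in $H^1$ by the standard theory [14]. It conserves the norms and the energy

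$$H=E_1+E_2+\varepsilon[n_1(0)+n_2(0)]-g\int n_1n_2\,dx,\qquad E_j=\tfrac12\int\left(|\partial_x\psi_j|^2-g_jn_j^2\right)dx.$$

The uncoupled solitons $Q_j=\sqrt{m_ju_j}$ and their overlap $\omega$ are given by

$$u_j(x)=\frac{k_j}{2}\operatorname{sech}^2(k_jx),\qquad k_j=\frac{g_jm_j}{2},\qquad\omega(r)=\int u_1(x-r)u_2(x)\,dx.$$

The function $\omega$ is even, decreases with $|r|$, and decays exponentially.

We use the stability theorem for these solitons [15,16]. At norm $m_j$, the minimum of $E_j$ is $E_j^0=E_j[Q_j]$. Whenever $E_j-E_j^0$ is sufficiently small,

$$\inf_{\vartheta,y}\|\psi_j-e^{i\vartheta}Q_j(\cdot-y)\|_{H^1}^2\le C(E_j-E_j^0).\tag{3}$$

The transmission coefficients are $T_j(t)=m_j^{-1}\int_0^\infty n_j\,dx$. Throughout, $C$ and $c$ denote positive constants that may change from line to line.

## III. ANALYTICAL CONSIDERATIONS

### A. The two-particle system

Fix $f$, $g'$, and the launch distance $L>0$, and put

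$$g=\gamma\varepsilon,\qquad v=w\sqrt\varepsilon,\qquad\tau=t\sqrt\varepsilon,$$

with $\gamma,w\ge0$ fixed. We allow any input of norms $m_j$ that lies within $O(\varepsilon)$ of $e^{ivx}Q_j(x+L)$ in $H^1$. By the implicit function theorem, this includes the exact composite soliton at coupling $g$.

With $r=\xi_1-\xi_2$ and dots denoting $d/d\tau$, consider

$$\ddot\xi_1=-u_1'(\xi_1)+\gamma m_2\omega'(r),\qquad\ddot\xi_2=-u_2'(\xi_2)-\gamma m_1\omega'(r),\tag{4}$$

with $\xi_j(0)=-L$ and $\dot\xi_j(0)=w$. An orbit *splits* if $\xi_1$ and $\xi_2$ tend to opposite infinities. It is *regular* if $\xi_j/\tau\to V_j\ne0$ for both $j$.

**Theorem 1.** For small $\varepsilon$ there are centers $\zeta_j(t)$ and phases $\vartheta_j(t)$ with the following properties.

(a) For all $t$, $\|\psi_j-e^{i\vartheta_j}Q_j(\cdot-\zeta_j)\|_{H^1}\le C\sqrt\varepsilon$.

(b) On bounded intervals of $\tau$, $\zeta_j=\xi_j(\tau)+O(\sqrt\varepsilon)$.

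(c) If the orbit is regular with $V_1>0>V_2$, then

$$T_1\ge1-C\varepsilon,\qquad T_2\le C\varepsilon\qquad\text{for }\ 1/\varepsilon\le t\le e^{c/\varepsilon}.$$

Parts (a) and (b) give $T_j\to\frac12[1+\tanh k_j\xi_j(\tau)]$ as $\varepsilon\to0$. Hence $|T_1-T_2|\to1$, in the limit $\varepsilon\to0$ followed by $\tau\to\infty$, exactly when the orbit splits. In Sections III B–D the limit $\varepsilon\to0$ is always taken first.

### B. Arbitrary populations

Let $\gamma_c(f)$ be the supremum of those $\gamma$ for which some velocity gives splitting.

**Theorem 2.** Suppose $k_1<k_2$.

(a) On every compact set of velocities satisfying $k_1\tanh^2(k_1L)<w^2<k_2\tanh^2(k_2L)$, the orbit is regular with $V_1>0>V_2$ for all sufficiently small $\gamma$.

(b) Splitting requires

$$2\gamma m_1m_2\omega(0)-2\sum_jm_ju_j(L)\le w^2\le8(k_1+k_2).$$

Consequently, $0<\gamma_c(f)<\infty$.

For large $L$, the window in (a) is Eq. (1). The parameter that controls its validity is therefore $g/\varepsilon$, rather than $g$.

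### C. The limit of nearly equal populations

The window (1) closes as the populations become equal. The critical coupling, however, does not tend to zero.

**Theorem 3.** Let $g'=1$ and $d=1-2f>0$, and fix $L>0$ and $\eta>0$.

(a) Fix $0<\gamma<15/4$ and put $\lambda=\sqrt{1-4\gamma/15}$. For all small $d$, the orbit is regular with $V_1>0>V_2$ on an interval of $w$ of length at least $d^{1/\lambda+\eta}$. All splitting velocities lie in an interval of length $d^{1/\lambda-\eta}$, and they converge to $\frac12\tanh(L/4)$ as $d\to0$.

(b) For all small $d$, there is no splitting at any $\gamma\ge15/4+\eta$ and any $w$.

In particular,

$$\boxed{\ \lim_{f\to1/2}\gamma_c(f)=\frac{15}{4}\ }\tag{5}$$

The mechanism is an instability of the composite soliton on top of the barrier. There the relative displacement grows at $\lambda$ times the rate at which the center of mass rolls off. Near the critical velocity, the soliton lingers long enough to amplify an arbitrarily small imbalance. Above $\gamma=15/4$, the binding removes this instability.

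### D. The limit of a light self-bound component

**Theorem 4.** Let $\gamma=\Gamma/f$ and $L=\ell/f$, with $\Gamma,\ell,w>0$ fixed and $w^2\ne\Gamma/6,\ g'/2$. For all small $f$ the orbit is regular, and it splits if and only if $\Gamma/6<w^2<g'/2$. In that case $V_2\to-w$ and $V_1\to\sqrt{4w^2-\Gamma/2}-w$ as $f\to0$.

In the original variables, the window is

$$\boxed{\ \sqrt{gf/6}<v<\sqrt{\varepsilon g'/2}\ }\tag{6}$$

It is nonempty when $gf<3\varepsilon g'$. Its lower edge is set by the binding, because the light component must escape from its rebounding partner and still move forward.

### E. The limit of a strongly asymmetric soliton

When $f\ll g$, component 1 is held by component 2. We use the input of Ref. [5],

$$\psi_1=A_1e^{ivx}\operatorname{sech}^\alpha[k_2(x-x_0)],\qquad\psi_2=e^{ivx}Q_2(x-x_0),$$

where $\alpha=\sqrt{1/4+2g/g'}-1/2$ and $A_1$ is fixed by the norm $f$.

**Theorem 5.** Let $g=\kappa\sqrt\varepsilon$, $v=w\sqrt\varepsilon$, $x_0=-\ell/\sqrt\varepsilon$, and $f=o(\sqrt\varepsilon)$. Here $\kappa,w,\ell>0$ are fixed and $w^2<g'/2$. Evaluate $T_j$ at $t=s/\varepsilon$, and let $\varepsilon\to0$ and then $s\to\infty$. Then $T_2\to0$ and $T_1\to F(v/g)$, where

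$$\boxed{\ F(\nu)=\frac{32\nu^2}{\pi}\int_\nu^\infty\frac{p^2\,dp}{(1+p^2)\,[1+(p-2\nu)^2]^2\,[1+(p+2\nu)^2]}\ }\tag{7}$$

A fraction $(1+v^2/g^2)^{-2}$ of component 1 stays bound to the rebounding soliton.

The limiting forms are $F\sim\nu^2$ for small $\nu$ and $1-F\sim1/(8\nu^2)$ for large $\nu$. A strongly asymmetric soliton can thus be split with high quality at couplings of order $\sqrt\varepsilon$, far above the scale $\varepsilon$ of Eq. (5).

## IV. COMPARISON WITH EARLIER RESULTS

Theorems 1 and 2 prove the window (1) and extend it to nonzero coupling. That window has width proportional to $1-2f$ near equal populations, which corresponds to $\lambda=1$. Theorem 3 shows that the binding changes this exponent, and that the exponent diverges at $g=15\varepsilon/4$.

Theorem 5 corrects the asymmetric window, Eq. (21) of Ref. [5], in the weak-barrier limit. For small $g$ and $f$, that window becomes $\sqrt{2\varepsilon g}<v<\sqrt{\varepsilon g'/2}$. It would give $T_1=1$ throughout the regime of Theorem 5, whereas the true limit is $F(v/g)<1$. An appendix of Ref. [5] adds a binding-energy condition, described there as qualitative, which reduces to $v>\sqrt2\,g$. That condition has the correct scale, and Eq. (7) replaces it by the exact crossover.

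The example of splitting in Fig. 1 of Ref. [5] has $f=0.3$ and $g/\varepsilon\approx2.9$, in line with the scale found here. This comparison is only qualitative, since our results are asymptotic and we have performed no simulations.

## V. CONCLUSIONS

We have proved that a weak narrow barrier separates the components of an attractively coupled soliton, and that the critical ratio $g/\varepsilon$ is positive and finite whenever $k_1<k_2$. This ratio tends to $15/4$ at equal populations and equal self-attractions. For unequal populations, Eqs. (6) and (7) give the outcome when the light component is bound mainly by itself and mainly by its partner, respectively.

At intermediate $f$, the ratio $\gamma_c(f)$ is determined by Eq. (4), but we have only bounded it. Finite barrier widths and the crossover $f\sim g\sim\sqrt\varepsilon$ remain to be treated.

## APPENDIX A: DERIVATION OF THE TWO-PARTICLE SYSTEM

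Put $h=\sqrt\varepsilon$ and $J_j=\operatorname{Im}(\bar\psi_j\partial_x\psi_j)$. We omit the index $j$ where possible.

### 1. Shapes and centers

The conservation laws and the Gagliardo–Nirenberg inequality bound both $H^1$ norms. The input has $H\le E_1^0+E_2^0+Ch^2$. The barrier energy is nonnegative and the cross energy is $O(h^2)$, so $E_j-E_j^0\le Ch^2$ for all time. By Eq. (3),

$$\psi=e^{i\vartheta}[Q(x-y)+\chi],\qquad\|\chi\|_{H^1}\le Ch.$$

Define $\zeta$ as the unique zero of the decreasing function

$$G(\zeta)=h^{-1}\int\tanh[h(x-\zeta)]\,n\,dx.$$

The term $Q^2$ contributes nothing to $G(y)$, by parity, so $G(y)=O(h)$. Also $G'\le-m/2$ for $|\zeta-y|\le1$. Thus $\zeta=y+O(h)$, and we may take $y=\zeta$. This proves Theorem 1(a).

Differentiating $G(\zeta)=0$ and using $n_t=-J_x$ gives

$$\frac{d\zeta}{dt}=\frac{\int\operatorname{sech}^2[h(x-\zeta)]J\,dx}{\int\operatorname{sech}^2[h(x-\zeta)]n\,dx}=\frac1m\int J\,dx+O(h^2).\tag{A1}$$

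The last step uses $1-\operatorname{sech}^2[h(x-\zeta)]\le h^2(x-\zeta)^2$ in the terms containing $Q$. The other terms are quadratic in $\chi$.

### 2. Forces

The barrier force involves $n_x(0)$, which the $H^1$ norm does not control. We remove this term with the weight

$$\theta=1+\varepsilon_1e^{-|x|},\qquad\varepsilon_1=\frac{2\varepsilon}{1-2\varepsilon}.$$

For solutions in the domain of the linear operator, integration by parts on the two half-lines gives

$$\frac{d}{dt}\int\theta J_j\,dx=\varepsilon_1\mathcal F_j[\psi_j]+g\int\theta n_j\partial_xn_{3-j}\,dx+\tfrac12\theta(0)\big[|\psi_x|^2\big]+\tfrac14\big[\theta'n_x\big].\tag{A2}$$

The square brackets in the last two terms denote jumps at zero, and

$$\mathcal F_j[\psi]=\int e^{-|x|}\left\{\tfrac14n_x-\operatorname{sgn}(x)\left(|\psi_x|^2-\tfrac12g_jn^2\right)\right\}dx.$$

Let $\langle n_x\rangle$ be the mean of $n_x(0\pm)$. Since $[\psi_x]=2\varepsilon\psi(0)$, the jump terms sum to

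$$\{\varepsilon(1+\varepsilon_1)-\varepsilon_1/2\}\langle n_x\rangle=0.$$

The remaining terms are continuous in $H^1$, so the identity extends to all $H^1$ solutions by approximation.

The soliton obeys $Q_x^2-\frac12g_jQ^4=\frac14(Q^2)_{xx}$. One more integration by parts therefore gives $\mathcal F_j[Q_j(\cdot-\zeta_j)]=-\frac12m_ju_j'(\zeta_j)$. The corrections linear in $\chi$ are $O(he^{-c|\zeta_j|})$, and the rest are $O(h^2)$. The cross force is expanded in the same way.

With $p_j=(m_jh)^{-1}\int\theta J_j\,dx$, we obtain for all times

$$\begin{aligned}\dot\zeta_j&=p_j+O(h),\\ \dot p_j&=-u_j'(\zeta_j)+\gamma m_{3-j}\omega'(\zeta_j-\zeta_{3-j})+O\big(he^{-c|\zeta_j|}+he^{-c|\zeta_1-\zeta_2|}+h^2\big).\end{aligned}\tag{A3}$$

Initially $\zeta_j=-L+O(h)$ and $p_j=w+O(h)$. Gronwall's inequality now proves Theorem 1(b).

### 3. Persistence of the separation

Suppose $V_1>0>V_2$, so that $\dot\xi_j\to V_j$, and put $V=\min|V_j|$. Apply part (b) up to a large fixed time $\tau_1$. While $p_j$ stays near $V_j$, the distances in Eq. (A3) grow linearly. The change in $p_j$ on $[\tau_1,1/h]$ is then at most $Ce^{-c\tau_1}+Ch$. Thus, at $t_0=h^{-2}$, the solitons move outward with

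$$|d\zeta_j/dt|\ge\tfrac34Vh,\qquad|\zeta_j|\ge\tfrac34Vht_0.$$

Let $\Lambda=Vht/8$. Take a smooth nondecreasing cutoff $\Theta$, a function of $x/\Lambda$, which is 0 for $x\le\Lambda$ and 1 for $x\ge2\Lambda$. As long as $\zeta_1\ge4\Lambda$ and $\zeta_2\le-4\Lambda$, Eq. (A1) gives

$$P:=\int\Theta(J_1+J_2)\,dx=m_1\frac{d\zeta_1}{dt}+O(h^2).$$

Local momentum conservation gives

$$\frac{dP}{dt}=\int\Big\{\sum_j\Big(\Theta_x|\partial_x\psi_j|^2+\Theta_tJ_j-\tfrac14\Theta_{xxx}n_j-\tfrac12g_j\Theta_xn_j^2\Big)-g\Theta_xn_1n_2\Big\}dx.$$

On $[\Lambda,2\Lambda]$, both fields have $H^1$ norm $O(h)$. Moreover, $|\Theta_t|\le Ch\Theta_x$, so

$$|\Theta_tJ_j|\le\Theta_x\left(|\partial_x\psi_j|^2+Ch^2n_j\right).$$

Since $\Lambda\ge c/h$, it follows that

$$dP/dt\ge-C(h^4/\Lambda+h^2/\Lambda^3)\ge-Ch^3/t.$$

Hence $d\zeta_1/dt\ge\frac23Vh$ while $\ln(t/t_0)\le c/h^2$. The mirror argument applies to component 2. These bounds preserve the assumed positions, and part (a) then gives Theorem 1(c). ∎

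## APPENDIX B: DERIVATION OF THE SPLITTING CONDITIONS

### 1. General properties of the orbits

Define

$$X=m_1\xi_1+m_2\xi_2,\qquad\mathcal E=\tfrac12\dot r^2+\gamma[\omega(0)-\omega(r)],\qquad a_j=-u_j'(\xi_j).$$

The conserved energy of Eq. (4) is $\frac12\dot X^2+m_1m_2\mathcal E+\sum_jm_ju_j(\xi_j)$. Also,

$$\ddot X=m_1a_1+m_2a_2,\qquad\dot{\mathcal E}=\dot r(a_1-a_2).$$

Over any time interval, $\dot X$ and $\sqrt{2\mathcal E}$ therefore change by at most $I=\int(|a_1|+|a_2|)\,d\tau$.

**Lemma 1.** Regularity and the signs of $V_j$ persist under small changes of the initial state and parameters. The $V_j$ vary continuously.

*Proof.* If $I$ is finite on a half-line, then $\dot X$ and $\mathcal E$ converge. The identity

$$\dot r^2=2[\mathcal E-\gamma\omega(0)]+2\gamma\omega(r)\tag{B1}$$

then gives $r/\tau\to q$, where $q^2=2\max\{\mathcal E_\infty-\gamma\omega(0),0\}$.

Take a regular orbit, a small $\eta>0$, and a large $\tau_1$. A sufficiently close orbit satisfies $|\xi_j-V_j\tau_1|\le\eta\tau_1/8$ at time $\tau_1$. While $|\xi_j-V_j\tau|\le\eta\tau$, its subsequent impulse is $I\le Ce^{-c\tau_1}$. Its $\dot X$ and $\mathcal E$ thus stay as close as desired to the limits of the given orbit.

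If $q\ne0$, Eq. (B1) keeps $\dot r$ within $\eta/8$ of $q$. If $q=0$, it gives $|\dot r|\le\eta/8$ whenever $|r|$ exceeds a constant independent of $\tau_1$. In either case $|\xi_j-V_j\tau|<\eta\tau$ holds strictly, and so it holds for all later times. ∎

*Proof of Theorem 2.* At $\gamma=0$, particle $j$ passes when $w^2>k_j\tanh^2(k_jL)$ and rebounds under the opposite inequality. Lemma 1 and compactness give (a).

A splitting orbit has $\liminf\mathcal E\ge\gamma\omega(0)$, so energy conservation gives the lower bound in (b).

For the upper bound, note that $\int|u_j'|\,dx=k_j$. While both velocities exceed $w/2$, we therefore have $I\le2(k_1+k_2)/w$ and $\dot\xi_j\ge w-2I$. If $w^2>8(k_1+k_2)$, both velocities exceed $w/2$ forever. ∎

### 2. The symmetric system

For Theorem 3, divide lengths by 4 and $\tau$ by 8. Equation (4) keeps its form, with $k_1=1-d$ and $k_2=1+d$. Denote the rescaled launch distance by $y_0$, and put $a(x)=\operatorname{sech}^2x\tanh x$. At $d=0$,

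$$\ddot X=\tfrac12[a(X+r/2)+a(X-r/2)],\qquad\ddot r=a(X+r/2)-a(X-r/2)+\gamma\omega'(r).\tag{B2}$$

These equations are symmetric under $X\to-X$ and under $r\to-r$. The planes $\mathcal D=\{r=\dot r=0\}$ and $\mathcal A=\{X=\dot X=0\}$ are invariant.

The incoming orbit lies in $\mathcal D$. It is regular with $V_1=V_2$ unless $w=w_c=\tanh y_0$. At $w_c$ it converges to the origin along $X=-y(\tau)$, where $\dot y=-\tanh y$. By Lemma 1 and Theorem 2(b), all splitting velocities tend to $w_c$ as $d\to0$.

Write $\omega(0)-\omega(r)=\frac12\int[u(x+r/2)-u(x-r/2)]^2dx$, where $u=\frac12\operatorname{sech}^2$. With $z=\tanh x$ and $Z=\tanh(r/2)$, this becomes

$$\omega(0)-\omega(r)=2Z^2(1-Z^2)^2\int_{-1}^1\frac{z^2(1-z^2)}{(1-z^2Z^2)^4}\,dz.$$

The coefficient of $Z^{2n}$ in the integral is

$$\binom{n+3}{3}\frac{4}{(2n+3)(2n+5)}\le\frac4{15}(n+1),$$

with equality at $n=0$. Summing the series gives

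$$\omega(0)-\omega(r)\le\tfrac8{15}\tanh^2(r/2),\qquad\omega''(0)=-\tfrac4{15}.\tag{B3}$$

The linearization at the origin is thus $\ddot X=X$ and $\ddot r=(1-\Omega^2)r$, where $\Omega^2=4\gamma/15$.

On $\mathcal A$, the quantity $\mathcal G=\mathcal E-2\tanh^2(r/2)$ is conserved. For $\gamma<15/4$, the unstable branch in $\mathcal A$ has $\mathcal G=0$, so Eq. (B3) gives $\dot r^2\ge4\lambda^2\tanh^2(r/2)$. The branch with $r>0$ is therefore regular, with $V_1=-V_2>0$.

### 3. The response to a population imbalance

Let $0<\gamma<15/4$, and let $R=\partial r/\partial d$ at $(w,d)=(w_c,0)$. Then

$$\ddot R=[a'(y)-\Omega^2]R+2b(y),\qquad b(y)=2a(y)+ya'(y),\qquad R(0)=\dot R(0)=0.$$

Let $\phi\sim e^{-\lambda\tau}$ be the decaying homogeneous solution. The Wronskian identity gives $R\sim Me^{\lambda\tau}/\lambda$ and $\dot R\sim Me^{\lambda\tau}$, where

$$M=\int_0^\infty b\phi\,d\tau=\int_0^{y_0}bN\,dy,\qquad N=\phi/z,\qquad z=\tanh y.$$

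**Lemma 2.** $M>0$ for every $y_0>0$ and every $0<\Omega<1$.

*Proof.* Primes denote $d/dy$. Since $a'=(1-z^2)(1-3z^2)$, the homogeneous equation has the equivalent forms

$$z(z\phi')'=(a'-\Omega^2)\phi,\qquad(z^3N')'=-\Omega^2zN.$$

As $y\to0$, $N$ behaves as a positive multiple of $y^{\lambda-1}$, and $z^3N'\to0$. Hence $N$ decreases up to its first zero $y_1$, which we take to be infinite if there is none.

The primitive of $b$ is

$$K(y)=\int_0^yb\,dy=\tfrac12z^2+yz(1-z^2)\ge\min(z^2,\tfrac12),$$

where the inequality follows from $y\ge z$. If $y_0\le y_1$, integration by parts gives $M=N(y_0)K(y_0)+\int_0^{y_0}|N'|K\,dy>0$. Assume from now on that $y_0>y_1$.

*Location of the zero.* The function $\phi_0=1-2z^2$ satisfies

$$z(z\phi_0')'=-8z^2(1-z^2)\phi_0\le(a'-1)\phi_0\qquad\text{for }z^2\le\tfrac12.$$

The Wronskian $z(\phi'\phi_0-\phi\phi_0')$ starts from zero and increases while both functions are positive. Thus $\phi/\phi_0$ increases there, and $z_1^2\ge\frac12$, where $z_1=\tanh y_1$.

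*Contribution before the zero.* Put $W=\int_0^{y_1}zN\,dy$ and $c_1=\cosh y_1\ge\sqrt2$. For $z^2\le\frac12$, convexity gives $\ln\cosh y\le z^2\ln2$. The bound on $K$ therefore implies $K\ge\ln\cosh y/(2\ln c_1)$ on all of $(0,y_1)$. Integrating by parts twice,

$$\int_0^{y_1}bN\,dy=\int_0^{y_1}|N'|K\,dy\ge\frac{W}{2\ln c_1}.\tag{B4}$$

*Contribution after the zero.* The quantity $N^2+z^2N'^2/\Omega^2$ is nonincreasing, since its derivative is $-4zz'N'^2/\Omega^2$. Also $z_1^3|N'(y_1)|=\Omega^2W$. Hence $|N|\le W/z_1^2$ for $y\ge y_1$.

In this range $y>0.88$ and $1/\sqrt2\le3z-1/z<2$. It follows that

$$-\cosh y<2-2y<2-y(3z-1/z)<1.38<\cosh y.$$

As $b=z\operatorname{sech}^2y\,[2-y(3z-1/z)]$, we get $|b|<z\operatorname{sech}y$. Therefore

$$\int_{y_1}^\infty|bN|\,dy<\frac{W}{z_1^2c_1}=\frac{W}{c_1-1/c_1}.$$

Since $2\ln c_1\le c_1-1/c_1$, this is smaller than the contribution (B4). ∎

### 4. Splitting below the critical coupling

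*Local coordinates.* Put $U=(\dot X+X,\ \dot r+\lambda r)$ and $S=(\dot X-X,\ \dot r-\lambda r)$. For small $d$ the origin is a hyperbolic equilibrium. Its local stable manifold is a graph $U=\Phi_d(S)$, smooth in $S$ and $d$, which respects both reflections at $d=0$.

Set $Y=U-\Phi_d(S)$, and let $B=\{|Y|\le\rho,\ |S|\le\rho\}$ with $\rho$ small. For $d\le\rho$, inside $B$,

$$\dot Y=\operatorname{diag}(1,\lambda)Y+O(\rho|Y|),\qquad\dot S=-\operatorname{diag}(1,\lambda)S+O(\rho^2).$$

Every orbit with $Y\ne0$ thus exits transversally through $|Y|=\rho$. Its exit point depends continuously on its starting point.

Evaluate the incoming orbits at a large fixed time $\tau_0$, when the critical orbit is inside $B$. At $(w_c,0)$, Lemma 2 gives $\partial_dY_2>0$. We also have $\partial_wY_1>0$, because $\partial_wX$ has positive Wronskian with the decaying solution $\dot X>0$ and so grows as a positive multiple of $e^\tau$. At $d=0$, symmetry gives $Y_2=0$ for all $w$.

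Consequently, there is a fixed interval $|w-w_c|\le\eta_0$ on which $Y_2\ge cd$ for small $d$, with $Y_1<0$ at its left end and $Y_1>0$ at its right end.

*Existence.* Follow the polar angle of $Y$ continuously along these orbits, starting from its value in $(0,\pi)$. For the two endpoint velocities, the exit angles tend to $\pi$ and $0$ as $d\to0$, because these orbits converge to orbits in $\mathcal D$. Some intermediate velocity $w_d$ therefore has exit angle $\pi/2$.

Any limit of $w_d$ other than $w_c$ would give exit angle $0$ or $\pi$. Hence $w_d\to w_c$, and the time spent in $B$ diverges. Every limit of the exit points then lies on the local unstable manifold of Eq. (B2) and has $Y=(0,\rho)$.

That manifold is a graph over $Y$, so there is only one such point. It lies on the branch in $\mathcal A$ with $r>0$. By Section B 2 and Lemma 1, all states in a fixed neighborhood of it give $V_1>0>V_2$ for small $d$.

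*Lower bound on the width.* Since $|Y|\ge cd$ at $\tau_0$, the orbit with $w=w_d$ exits within a time $(\lambda-C\rho)^{-1}\ln(1/d)+O(1)$. Nearby orbits separate from it at a rate of at most $1+C\rho$. Splitting therefore persists for

$$|w-w_d|\le c\,d^{(1+C\rho)/(\lambda-C\rho)}.$$

*Upper bound on the width.* As $d\to0$, the exit points of all splitting orbits approach the unstable manifold of Eq. (B2). By Lemma 1 they avoid fixed neighborhoods of its two exit points in $\mathcal D$. Thus $|r|+|\dot r|\ge c$ at exit.

At $\tau_0$ we have $(r,\dot r)=O(d)$, and inside $B$ we have $\ddot r=\lambda^2r+O(\rho|r|+d)$. Every splitting orbit therefore stays in $B$ for a time of at least $(\lambda+C\rho)^{-1}\ln(1/d)-O(1)$.

The difference of two such orbits obeys a linear system in $(\Delta U,\Delta S)$ with matrix $\operatorname{diag}(1,\lambda,-1,-\lambda)+O(\rho)$. For large $\tau_0$, it starts in the cone $|\Delta U_1|\ge|(\Delta U_2,\Delta S)|$, with $|\Delta U_1|\ge c|\Delta w|$. Since $\lambda<1$, this cone is invariant for small $\rho$, and in it $|\Delta U_1|$ grows at a rate of at least $1-C\rho$. Both orbits remain in $B$, so

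$$|\Delta w|\le C\,d^{(1-C\rho)/(\lambda+C\rho)}.$$

The constants multiplying $\rho$ in the exponents do not depend on $\rho$. Taking $\rho$ small proves Theorem 3(a). ∎

### 5. Absence of splitting above the critical coupling

Suppose there is a sequence of splitting orbits with $d\to0$ and $\gamma\ge15/4+\eta$. By Theorem 2(b), we may assume that $\gamma$ and $w$ converge. Lemma 1 forces $w\to w_c$. The orbits thus enter a small ball around the origin, stay for a time tending to infinity, and then leave.

Shift the exit time to zero and take a convergent subsequence. The limit is a solution of Eq. (B2) that has the energy of the origin, stays in the ball for $\tau\le0$, and meets its boundary at $\tau=0$.

In the ball, Eq. (B2) gives $X\ddot X\ge X^2/2$, so $d^2(X^2)/d\tau^2\ge X^2$. Boundedness then forces $X$, and with it $\dot X$, to decay exponentially as $\tau\to-\infty$. Energy conservation gives $\mathcal G\to0$ in the same limit.

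Because $\gamma>15/4$, the function $\mathcal G$ is comparable to $r^2+\dot r^2$ in the ball. Moreover,

$$|\dot{\mathcal G}|=|\dot r|\,\big|a(X+r/2)-a(X-r/2)-2a(r/2)\big|\le CX^2\mathcal G.$$

As $X^2$ is integrable at $-\infty$, Gronwall's inequality gives $\mathcal G\equiv0$. The limit orbit is therefore an unstable branch in $\mathcal D$, which is regular with $V_1=V_2$. This contradicts Lemma 1 and proves Theorem 3(b). ∎

### 6. A light self-bound component

Return to the unscaled Eq. (4), and put $y_j=f\xi_j$ and $s=f\tau$. This leaves velocities unchanged. As $f\to0$,

$$f^{-1}\omega(y/f)\to\tfrac14\operatorname{sech}^2(y/2)$$

with its derivatives and with uniform exponential decay. In the new variables, the barrier acceleration of particle 1 and the coupling acceleration of particle 2 are both $O(f)$.

On bounded intervals of $s$, particle 2 therefore moves freely in the limit, except during its passage near the barrier. That passage takes a time $O(1)$ in $\tau$ and is governed by the uncoupled equation. Thus $y_2\to ws-\ell$ if $w^2>g'/2$, and $y_2\to-|ws-\ell|$ if $w^2<g'/2$.

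In the limit, particle 1 moves in the potential $-\frac14\Gamma\operatorname{sech}^2[(y_1-y_2)/2]$. If particle 2 passes, particle 1 stays at the bottom of this well, and $V_1=V_2=w$. If particle 2 rebounds, particle 1 starts from the bottom with relative velocity $2w$. Energy conservation in the frame of the well gives

$$V_1=-w+\sqrt{\max(4w^2-\Gamma/2,\,0)},\qquad V_2=-w.$$

Here $V_1$ has the sign of $w^2-\Gamma/6$.

The proof of Lemma 1 uses only convergence at a fixed late time, convergence of the coupling potential, and uniform exponential decay of the forces. All three hold in the variables $(y_j,s)$. The lemma therefore transfers these outcomes to small $f$, which proves Theorem 4. ∎

## APPENDIX C: DERIVATION OF THE ASYMMETRIC TRANSMISSION COEFFICIENT

### 1. Convergence to a moving point well

Put $y=hx$, $s=h^2t$, and $\psi_1=\sqrt{fh}\,\varphi(y,s)$, so that $\|\varphi\|_2=1$. Then

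$$i\varphi_s=-\tfrac12\varphi_{yy}-\mu_s\varphi,\qquad\mu_s=\frac\kappa h\,n_2(y/h)+\frac fh|\varphi|^2-h\delta(y).$$

The measures $\mu_s$ have uniformly bounded total variation. Since $\alpha k_2/h\to\kappa$, the inputs are bounded in $H^1$ and converge in $L^2$ to $\sqrt\kappa\,e^{iwy-\kappa|y+\ell|}$. All estimates below are uniform on a fixed bounded interval of $s$.

The free propagator has modulus $(2\pi s)^{-1/2}$, so Duhamel's formula gives

$$\|\varphi(s)\|_\infty\le C+C\int_0^s(s-s')^{-1/2}\|\varphi(s')\|_\infty\,ds'.$$

The singular Gronwall inequality yields $\|\varphi\|_\infty\le C$, that is, $n_1\le Cfh$.

Consequently, $E_1-g\int n_1n_2\,dx\ge-Cfh^2$. Since $H\le E_2^0+Ch^2$, we obtain $E_2-E_2^0\le Ch^2$. Sections A 1 and A 2 now apply to component 2 alone. After an integration by parts, its cross force is at most $Cg\|n_1\|_\infty\le Cfh^2$. Hence

$$\dot\zeta_2=p_2+O(h),\qquad\dot p_2=-u_2'(\zeta_2)+O\big(he^{-c|\zeta_2|}+h^2+f\big).$$

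The terms $h^2+f$ integrate to $o(1)$ over $\tau=O(1/h)$. Outside a large fixed neighborhood of the barrier, the velocity therefore changes by an arbitrarily small amount. Inside it, the uncoupled equation holds for a bounded interval of $\tau$ and gives a rebound, because $w^2<g'/2$. Thus

$$h\zeta_2\to y_*(s)=-|ws-\ell|,$$

and $T_2\to0$ for $s>\ell/w$.

It follows that $\mu_s$ is the sum of two measures. The first is positive, has mass $\kappa+o(1)$, and is supported within $o(1)$ of $y_*$. The second has total variation $o(1)$.

For arguments in a bounded set, changing $y$ to $\tilde y$ changes the free kernel at time difference $\sigma$ by at most $C\sigma^{-1/2}\min(1,|y-\tilde y|/\sigma)$. Duhamel's formula then gives, on bounded sets,

$$|\varphi(y,s)-\varphi(\tilde y,s)|\le C|y-\tilde y|^{1/2}+o(1).\tag{C1}$$

Let $\varphi_0$ solve the linear equation with $\mu_s$ replaced by $\kappa\delta(y-y_*)$, starting from the limiting input. Before and after the rebound, this equation is a Galilean transform of a static δ-well, so $\varphi_0$ is bounded in $H^1$. By Eq. (C1),

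$$\frac d{ds}\int\bar\varphi_0\varphi\,dy=i\int\bar\varphi_0\varphi\,[\mu_s-\kappa\delta(y-y_*)]\,dy\to0.$$

Both functions have unit norm, and their initial overlap tends to 1. Hence $\|\varphi-\varphi_0\|_2\to0$.

### 2. The outgoing wave

Until the rebound, $\varphi_0$ is the moving bound state. Rescale lengths to set $\kappa=1$, and put $\nu=w/\kappa=v/g$. In the frame of the receding well, the state at the rebound is $e^{2i\nu y-|y|}$, up to a phase. Its overlap with the bound state $e^{-|y|}$ is $(1+\nu^2)^{-1}$, in agreement with Ref. [13]. This gives the stated bound fraction.

The remainder tends to a free wave, whose momentum amplitude is the projection on the outgoing scattering states of the δ-well:

$$A(p)=\frac1{\sqrt{2\pi}}\int\left[e^{-ipy}-\frac{e^{i|p||y|}}{1+i|p|}\right]e^{2i\nu y-|y|}\,dy.$$

For $p>0$, elementary integration gives

$$A(p)=\sqrt{\frac2\pi}\;\frac{4\nu p}{(1+ip)\,[1+(p-2\nu)^2]\,[1-i(p+2\nu)]}.$$

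For a free wave, position divided by time is asymptotically distributed as $|A(p)|^2dp$. The well recedes at speed $\nu$, so the transmitted atoms are exactly those with $p>\nu$. Integrating $|A|^2$ over this range gives Eq. (7). ∎

The same expression for $|A|^2$ holds for $p<0$. The small-$\nu$ form of $F$ follows from $\int_0^\infty p^2(1+p^2)^{-4}dp=\pi/32$. For large $\nu$, the leading loss $1/(8\nu^2)$ comes from the peak of $|A|^2$ at $p=-2\nu$.
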